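\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\APb}{\mathcal{AP}_b}
\newcommand{\eps}{\varepsilon}

\title{Return times, chaos and reflexivity in linear dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there is no Furstenberg family $\F$ for which $\F$-hypercyclicity is equivalent to chaos, answering a question of Bonilla and Grosse-Erdmann. On a separable Banach lattice, or on a Banach space with an unconditional basis, such a family exists if and only if the space is reflexive. We also show that Cardeccia and Muro's description of chaos by arithmetic progressions extends to quasi-reflexive spaces, and that it fails on every non-normable complex Fr\'echet space with an unconditional basis.
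\end{abstract}

\maketitle

\section{Introduction}

An operator $T$ on a separable Fr\'echet space $X$ is \emph{hypercyclic} when one of its orbits is dense, and it is \emph{chaotic} when, in addition, its periodic vectors are dense. Chaotic operators have been studied since the work of Godefroy and Shapiro \cite{GS}, and the books \cite{BM,GP} give an account of the theory. A second way to strengthen hypercyclicity is to ask that the sets of return times
\[
N_T(x,U)=\{n\ge0: T^nx\in U\}
\]
be large. If $\F$ is a Furstenberg family, $T$ is \emph{$\F$-hypercyclic} when there is a vector $x$ with $N_T(x,U)\in\F$ for all nonempty open sets $U$ \cite{BMPP,BG}. The sets of positive lower density give the frequently hypercyclic operators of Bayart and Grivaux \cite{BayGri06}.

Frequent hypercyclicity and chaos are independent. There are frequently hypercyclic weighted shifts that are not chaotic, both on $c_0$ \cite{BayGri07} and on $H(\mathbb C)$ \cite{CGM}, and Menet \cite{Men} found chaotic operators that are not frequently hypercyclic. Bonilla and Grosse-Erdmann \cite{BG} asked whether a better choice of family would make the two kinds of notion agree.

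\begin{question}\label{q1}
Are the chaotic operators exactly the $\F$-hypercyclic ones, for some Furstenberg family $\F$?
\end{question}

Cardeccia and Muro \cite{CM} gave a positive answer for weak$^*$-continuous operators on separable dual Banach spaces, and hence for all operators on reflexive Banach spaces. Their family, denoted $\APb$, is formed by the sets containing arbitrarily long arithmetic progressions with one fixed difference. They showed that in this setting chaos is also equivalent to hypercyclicity together with dense small periodic sets, and that $\APb$ does not work on $c_0$. L\'opez-Mart\'inez \cite[Subsection 3.2]{LM} carried their theorem over to adjoint operators on dual Fr\'echet spaces, at the price of an additional boundedness hypothesis. Question \ref{q1} was left open in \cite[Section 4]{CM}, together with the next two.

\begin{question}\label{q2}
Must a hypercyclic operator with dense small periodic sets be chaotic?
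\end{question}

\begin{question}\label{q3}
Does the equivalence between chaos and $\APb$-hypercyclicity survive in Fr\'echet spaces?
\end{question}

We answer the three questions in the negative, and we determine where the equivalence holds within the usual classes of spaces. On $c_0$, on $\ell_1$, and on $\ell_2(Z)$ for any separable non-reflexive $Z$, we build one operator that rules out all families at once. It has no nonzero periodic vector, yet it is $\F$-hypercyclic as soon as any operator on any nonzero Banach space is. It also has dense small periodic sets (Theorem \ref{construction}). It follows that a separable Banach lattice, or a Banach space with an unconditional basis, admits a family as in Question \ref{q1} if and only if it is reflexive (Theorem \ref{main}). Outside these classes reflexivity is not necessary, since $\APb$ works for all operators on quasi-reflexive spaces (Corollary \ref{quasi}). Finally, on a complex Fr\'echet space with an unconditional basis, $\APb$ works if and only if the space is a reflexive Banach space (Theorem \ref{frechet}).

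Section \ref{prelim} collects notation and the known results that we use. Section \ref{results} starts with the main theorem and its proof, and its two subsections deal with quasi-reflexive spaces and with Fr\'echet spaces. Section \ref{final} lists what remains open.

\section{Preliminaries}\label{prelim}

The scalar field $\K$ is real or complex unless it is specified. We write $\N_0=\N\cup\{0\}$ and $\omega=\K^\N$. The unit circle is $\T$, and $B_E$ is the closed unit ball of a Banach space $E$. An operator $T$ is \emph{mixing} if, for all nonempty open sets $U$ and $V$, the set $T^nU$ meets $V$ for every large $n$. By Birkhoff's transitivity theorem, $T$ is hypercyclic if and only if this happens for at least one $n$.

A \emph{Furstenberg family} is a collection $\F$ of nonempty subsets of $\N_0$ that is closed under taking supersets. We say that $\F$ \emph{characterizes chaos on $X$} if the chaotic operators on $X$ coincide with the $\F$-hypercyclic ones.

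Following B\`es, Menet, Peris and Puig \cite{BMPP}, we call $\F$ a \emph{hypercyclicity set} if it contains pairwise disjoint sets $A_1,A_2,\dots$ such that $|n-m|\ge\max\{k,l\}$ whenever $n\in A_k$, $m\in A_l$ and $n\ne m$. Given positive integers $N_k$, we may then pass to a subsequence and obtain pairwise disjoint sets $A_k\in\F$ with
\begin{equation}\label{sep}
\min A_k\ge N_k,\qquad |n-m|\ge\max\{N_k,N_l\}\quad(n\in A_k,\ m\in A_l,\ n\ne m).
\end{equation}

\begin{proposition}[{\cite[Section 2]{BMPP}}]\label{bmpp}
If some operator on a nonzero separable Banach space is $\F$-hypercyclic, then $\F$ is a hypercyclicity set.
\end{proposition}

An operator $T$ has \emph{dense small periodic sets} \cite{HY,CM} if every nonempty open set contains a nonempty closed set that is invariant under $T^k$ for some $k\ge1$. By \cite[Proposition 3.3]{CM}, $T$ is $\APb$-hypercyclic if and only if it is hypercyclic and every nonempty open set $U$ admits $k\ge 1$ such that
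\begin{equation}\label{ap}
\bigcap_{j=0}^m T^{-jk}(U)\ne\emptyset\qquad\text{for all }m.
\end{equation}
Thus a chaotic operator has dense small periodic sets, and a hypercyclic operator with dense small periodic sets is $\APb$-hypercyclic.

\begin{theorem}[Cardeccia--Muro {\cite[Theorem 3.11]{CM}}]\label{cm}
A weak$^*$-continuous $\APb$-hypercyclic operator on a separable dual Banach space is chaotic.
\end{theorem}

\section{Furstenberg families and chaotic operators}\label{results}

Our main result says that, in three standard classes of spaces, no choice of family takes Theorem \ref{cm} for arbitrary operators beyond the reflexive case.

\begin{theorem}\label{main}
Let $X$ be a separable Banach space that has an unconditional basis, or is a Banach lattice, or has the form $\ell_p(Z)$ with $1<p<\infty$. Then these four statements are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $X$ is reflexive.
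\item $\APb$ characterizes chaos on $X$.
\item Some Furstenberg family characterizes chaos on $X$.
\item Every hypercyclic operator on $X$ with dense small periodic sets is chaotic.
\end{enumerate}
\end{theorem}

We will deduce it from the following construction.

\begin{theorem}\label{construction}
Let $X$ be a separable Banach space with a complemented subspace isomorphic to $\ell_p(Z)$, $1\le p<\infty$, or to $c_0(Z)$, where $Z$ is not reflexive. There is an operator $T$ on $X$ such that
\begin{enumerate}[label=\roman*)]
\item $0$ is the only periodic vector of $T$;
\item $T$ is mixing and has dense small periodic sets;
\item $T$ is $\F$-hypercyclic for every hypercyclicity set $\F$.
\end{enumerate}
Moreover, no Furstenberg family characterizes chaos on $X$.
\end{theorem}

Since $c_0\cong c_0(c_0)$ and $\ell_1\cong\ell_1(\ell_1)$, this applies to $c_0$, $\ell_1$, $C[0,1]$ and $L_1[0,1]$. The case of $\ell_1$ shows that weak$^*$-continuity cannot be removed from Theorem \ref{cm} even if $X$ is still assumed to be a dual space. We write the proofs for $\ell_p$-sums. They are the same for $c_0$-sums.

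Operators satisfying the Frequent Hypercyclicity Criterion have property iii) \cite{BMPP}, but they are chaotic. We therefore need a condition under which the orbits added together in the proof of that criterion cannot all be taken equal.

\begin{definition}
An operator $T$ on a Banach space has \emph{property} (P) if every nonempty open set $U$ admits $M>0$ and $r\in\N$ with the following property. For each $\eta>0$ there is a sequence $(x_n)_{n\in\Z}$ with $Tx_n=x_{n+1}$ for all $n$, such that
\begin{enumerate}[label=(P\arabic*)]
\item $x_0\in U$;
\item $\|x_{-n}\|\le M2^{-n}$ for $n\ge1$;
\item $\|x_n\|\le\eta$ for $n\ge r$, and $x_n\to0$ as $n\to+\infty$.
\end{enumerate}
\end{definition}

The point is that $M$ and $r$ do not depend on $\eta$. The next proof adapts the one in \cite{BMPP}.

\begin{proposition}\label{criterion}
An operator with property {\rm(P)} on a nonzero separable Banach space satisfies {\rm ii)} and {\rm iii)} of Theorem \ref{construction}.
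\end{proposition}

\begin{proof}
Let $U,V$ be nonempty open sets. By (P) there is $u\in U$ with $T^nu\to0$, and there is a two-sided orbit with $x_0\in V$ and $x_{-n}\to0$. For large $n$ we have $u+x_{-n}\in U$ and $T^n(u+x_{-n})=T^nu+x_0\in V$. So $T$ is mixing.

Next, let $M,r$ correspond to the open ball $B(y,\eps)$, and choose $N\ge r$ with $M2^{1-N}\le\eps$. For $j\ge0$ let $(x^j_n)_n$ be an orbit given by (P) for $\eta=2^{-j}\eps$. Put $x=\sum_{j\ge0}x^j_{-jN}$, so that $T^{iN}x=\sum_j x^j_{(i-j)N}$. The term $j=i$ lies in $B(y,\eps)$. The terms $j<i$ have total norm at most $2\eps$, and the terms $j>i$ have total norm at most $M2^{1-N}\le\eps$. Hence the closure of $\{T^{iN}x:i\ge0\}$ is a $T^N$-invariant subset of $\overline B(y,4\eps)$, and $T$ has dense small periodic sets.

Finally, let $\F$ be a hypercyclicity set. Take a dense sequence $(y_k)_{k\ge1}$, and let $M_k,r_k$ correspond to $B(y_k,2^{-k})$. For each $k\ge1$ and $m\ge0$ fix an orbit $(x^{k,m}_n)_n$ for this ball and for $\eta=2^{-k-m}$. By (P3) and dominated convergence,
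\[
\theta(n):=\sum_{k\ge1}\ \sum_{0\le m\le n-r_k}\|x^{k,m}_{n-m}\|\longrightarrow0\qquad(n\to\infty).
\]
Choose $N_k\ge r_k$ so large that
\[
\sup_{n\ge N_k}\theta(n)\le2^{-k},\qquad M_k\le2^{N_k/2},\qquad\sum_{t\ge N_k}2^{-t/2}\le2^{-k}.
\]
By (P2), $\|x^{k,m}_{-t}\|\le2^{-t/2}$ for $t\ge N_k$. Take disjoint sets $A_k\in\F$ satisfying \eqref{sep}. Then the series
\[
x=\sum_{k\ge1}\sum_{m\in A_k}x^{k,m}_{-m}
\]
converges absolutely.

Let $n\in A_l$. We have $T^nx=\sum_k\sum_{m\in A_k}x^{k,m}_{n-m}$, and the only term with $m=n$ is within $2^{-l}$ of $y_l$. If $m<n$, then $n-m\ge r_k$, so these terms contribute at most $\theta(n)\le2^{-l}$. If $m>n$, the numbers $t=m-n$ are distinct and satisfy $t\ge\max\{N_k,N_l\}$, so these terms contribute at most $\sum_{t\ge N_l}2^{-t/2}\le2^{-l}$. Thus $\|T^nx-y_l\|\le3\cdot2^{-l}$ for all $n\in A_l$. Every nonempty open set contains one of the balls $\overline B(y_l,3\cdot2^{-l})$, so $x$ is an $\F$-hypercyclic vector.
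\end{proof}

Our operators with property (P) are best viewed as control systems, in which a backward shift feeds a sequence of inputs into a state space $H$.

\begin{proposition}\label{control}
Let $E,H$ be separable Banach spaces. Let $C:E\to H$, $D':E\to E$ and $D,P:H\to H$ be operators of norm at most $1$. Assume that $C$ has dense range, that $DC=CD'$, and that
\begin{equation}\label{approx}
\inf\{\|P-CF\|:\ F\in\mathcal L(H,E),\ \|F\|\le1\}=0.
\end{equation}
Then the operator on $H\oplus\ell_p(\N_0;E)$ given by
\begin{equation}\label{defT}
T\big(h,(v_j)_{j\ge0}\big)=\big((D+P)h+Cv_0,\ (4v_{j+1})_{j\ge0}\big)
\end{equation}
has property {\rm(P)}.
\end{proposition}

\begin{proof}
We use the sum norm on the direct sum, and we put $S=D+P$. A \emph{trajectory} is a sequence of states $h_n\in H$ and inputs $u_n\in E$ with $h_{n+1}=Sh_n+Cu_n$. A trajectory indexed by $\Z$ with bounded inputs gives a two-sided orbit of $T$, namely
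\begin{equation}\label{orbit}
x_n=\big(h_n,(4^{-j}u_{n+j})_{j\ge0}\big),\qquad\|x_n\|\le\|h_n\|+\sum_{j\ge0}4^{-j}\|u_{n+j}\|.
\end{equation}

\emph{Step 1. Every $h\in H$ is the initial state of a trajectory $(h_n,u_n)_{n\ge0}$ that tends to $0$ and satisfies $\|h_n\|\le2\|h\|$ and $\|u_n\|\le3\|h\|$.}

It is enough to find, for $h\ne0$, a finite trajectory with these bounds whose last state has norm at most $\|h\|/2$. Such pieces can then be concatenated, continuing by zeros if the state $0$ is reached.

Choose $v\in E$ with $\|h-Cv\|<\|h\|/2$ and an integer $L\ge\|v\|/\|h\|$. Given $F$ as in \eqref{approx}, put $h_0=h$ and $u_n=-Fh_n-L^{-1}(D')^{n+1}v$ for $0\le n<L$. Then
\[
h_{n+1}=(D+P-CF)h_n-L^{-1}D^{n+1}Cv .
\]
As $\|P-CF\|\to0$, each of the states $h_0,\dots,h_L$ tends to the corresponding vector
\[
g_n=D^n\big(h-\tfrac nLCv\big).
\]
By convexity $\|g_n\|\le\|h\|$, and $\|g_L\|<\|h\|/2$. So for a suitable $F$ we get $\|h_n\|\le2\|h\|$ and $\|h_L\|\le\|h\|/2$. In that case $\|u_n\|\le\|h_n\|+\|v\|/L\le3\|h\|$.

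\emph{Step 2.} Let $Q=\overline{C(B_E)}$, an absolutely convex subset of $B_H$. We have $D(Q)\subset Q$ because $DC=CD'$, and $P(B_H)\subset Q$ by \eqref{approx}. Therefore $S(Q)\subset2Q$.

Let $U$ be a nonempty open set. It contains a ball $\overline B(y,2\eps)$ with
\begin{equation}\label{target}
y=\big(Ca,(4^{-j}a_j)_{j\ge0}\big),\qquad a,a_j\in E,\quad a_j=0\text{ for large }j.
\end{equation}
Put $\kappa=\|a\|+\sum_j\|a_j\|$. Fix $t\ge1$ such that $a_j=0$ for $j\ge t$ and $2^{1-t}\kappa\le\eps$. We start a trajectory by setting
\[
h_n=0\ \ (n\le-1),\qquad u_n=0\ \ (n<-1),\qquad u_{-1}=a,\qquad u_n=a_n\ \ (0\le n<t).
\]
Then $h_0=Ca$, and by induction $h_n\in2^n(\|a\|+\sum_{j<n}\|a_j\|)Q$ for $0\le n\le t$. In particular $Sh_t\in2^{t+1}\kappa Q$.

Now let $0<\eta\le\eps$. By the definition of $Q$ there is an input $u_t$ with $\|u_t\|\le2^{t+1}\kappa$ such that $h_{t+1}=Sh_t+Cu_t$ has norm at most $\eta/6$. From time $t+1$ on we continue as in Step 1, so that $\|h_n\|\le\eta/3$ and $\|u_n\|\le\eta/2$ for $n>t$.

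Consider the orbit \eqref{orbit}. It satisfies (P3) with $r=t+1$. It satisfies (P1) because
\[
\|x_0-y\|\le4^{-t}\|u_t\|+\sum_{j>t}4^{-j}\eta/2\le2\eps .
\]
All inputs have norm at most $\mu=2^{t+1}\kappa+\eps$. Hence $\|x_{-n}\|\le\mu\sum_{j\ge n-1}4^{-j}\le6\mu\,2^{-n}$ for $n\ge1$, which is (P2) with $M=6\mu$. Neither $M$ nor $r$ depends on $\eta$.
\end{proof}

Non-reflexivity enters only through the next lemma. It provides a vector that can be approximated using bounded inputs but can never be reached exactly.

\begin{lemma}\label{nonrefl}
Let $Z$ and $W$ be separable infinite-dimensional Banach spaces, with $Z$ not reflexive. There are an injective operator $K:Z\to W$ with dense range and $\|K\|\le1$, and a vector $w\in\overline{K(B_Z)}\setminus K(Z)$.
\end{lemma}

\begin{proof}
Fix $\xi\in Z^{**}\setminus Z$ of norm one. The space $Z+\K\xi$ is separable and normed by $Z^*$, so some linearly independent sequence $(g_n)$ in $Z^*$ separates its points. Define inductively
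\[
f_n=g_n-\sum_{m<n}g_n(z_m)f_m ,
\]
choosing at each step $z_n\in\bigcap_{m<n}\ker f_m$ with $f_n(z_n)=1$. Then $f_m(z_n)=\delta_{mn}$, and $(f_n)$ still separates the points of $Z+\K\xi$.

Let $(w_n)$ be a sequence with dense span in $W$ that has continuous biorthogonal functionals \cite[Section 1.f]{LT}. Take $c_n>0$ with $\sum c_n\|f_n\|\|w_n\|\le1$, and put
\[
Kz=\sum_nc_nf_n(z)w_n,\qquad w=\sum_nc_n\xi(f_n)w_n .
\]
The operator $K$ is injective, and its range is dense because $Kz_n=c_nw_n$. If $w=Kz$, then $\xi(f_n)=f_n(z)$ for all $n$, and so $\xi=z$, which is false. By Goldstine's theorem, some net $(z_\alpha)$ in $B_Z$ converges weak$^*$ to $\xi$. The series defining $K$ converges uniformly on $B_Z$, so $Kz_\alpha\to w$ in norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{construction}]
Write $X\cong Y\oplus\ell_p(Z)$. Since $\ell_p(Z)\cong Z\oplus\ell_p(Z)$, we may assume that $Y$ is infinite-dimensional. Let
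\[
\Gamma=\{(m,i):m\in\N,\ i\in\Z/m!\Z\},\qquad H=Y\oplus\ell_p(\Gamma;Z),\qquad E=Z\oplus\ell_p(\Gamma;Z),
\]
with the sum norms. Then $X\cong H\oplus\ell_p(\N_0;E)$.

Lemma \ref{nonrefl} gives operators $K_0:Z\to Y$ and $K:Z\to Z$, and a vector $w\in\overline{K(B_Z)}\setminus K(Z)$. Define
\[
C\big(z,(z_\gamma)_{\gamma\in\Gamma}\big)=\big(K_0z,(Kz_\gamma)_{\gamma\in\Gamma}\big).
\]
This operator is injective, has dense range, and has norm at most $1$. Let $D$ and $D'$ be the operators on $H$ and $E$ that vanish on the first summand and move each coordinate $(m,i)$ to the place $(m,i+1)$. Clearly $DC=CD'$.

Choose a sequence $(\phi_m)$ in $B_{H^*}$ that separates the points of $H$ and in which every term is repeated infinitely often. For $z\in Z$ and $h\in H$, let $R_zh\in\ell_p(\Gamma;Z)$ have coordinate $2^{-m}\phi_m(h)z$ at $(m,0)$ for every $m$, and all other coordinates zero. Then $\|R_z\|\le\|z\|$. Put $P=R_w$, regarded as an operator on $H$. For $z\in B_Z$, the operator $F=R_z:H\to E$ satisfies
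\[
\|P-CF\|=\|R_{w-Kz}\|\le\|w-Kz\|,
\]
so \eqref{approx} holds. By Propositions \ref{control} and \ref{criterion}, the operator $T$ in \eqref{defT} satisfies ii) and iii).

To prove i), suppose that $x=(h_0,(v_j))$ satisfies $T^Nx=x$. Let $h_n$ be the first component of $T^nx$, and put $u_n=4^nv_n$. Then $h_{n+1}=Dh_n+Ph_n+Cu_n$. Fix $m\ge N$, and let $L=m!$, which is a multiple of $N$. At the coordinate $(m,n+1)$ the recursion reads
\[
h_{n+1}(m,n+1)-h_n(m,n)=(Ph_n)(m,n+1)+K\big(u_n(m,n+1)\big).
\]
Add these identities for $0\le n<L$. The left-hand sides add up to $h_L(m,0)-h_0(m,0)=0$. On the right, $(Ph_n)(m,n+1)$ vanishes unless $n=L-1$, and $h_{L-1}=h_{N-1}$. We obtain
\[
2^{-m}\phi_m(h_{N-1})\,w\in K(Z).
\]
Since $w\notin K(Z)$, it follows that $\phi_m(h_{N-1})=0$ for all $m\ge N$, that is, $h_{N-1}=0$. The same argument applies to each $T^nx$, so all the $h_n$ vanish. Then $Cu_n=0$ for all $n$, and $x=0$ because $C$ is injective.

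For the last assertion, consider the operator
\begin{equation}\label{T0}
T_0\big(h,(v_j)\big)=\big(Cv_0,(4v_{j+1})\big).
\end{equation}
It is mixing, by Propositions \ref{control} and \ref{criterion} with $D$, $D'$ and $P$ equal to zero. If $(u_n)_{n\in\Z}$ is an $N$-periodic sequence in $E$, then $(Cu_{-1},(4^{-j}u_j)_{j\ge0})$ is a periodic vector of $T_0$. Taking $u_{-1}=a$ and $u_j=a_j$ for $0\le j<N-1$, and letting $N\to\infty$, we approximate any vector of the form \eqref{target}. So $T_0$ is chaotic.

If $\F$ characterized chaos on $X$, then $T_0$ would be $\F$-hypercyclic, and $\F$ would be a hypercyclicity set by Proposition \ref{bmpp}. By iii), $T$ would be $\F$-hypercyclic and hence chaotic, which contradicts i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (1)$\Rightarrow$(2) is Theorem \ref{cm}, and (2) implies both (3) and (4). It remains to check that Theorem \ref{construction} applies when $X$ is not reflexive, for then (3) and (4) both fail.

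This is clear if $X=\ell_p(Z)$. A space with an unconditional basis is isomorphic to a Banach lattice, and a complex lattice is the complexification of a real one. So let $X$ be a non-reflexive separable real Banach lattice. Then $X$ or $X^*$ contains a copy of $c_0$ \cite[Theorems 4.60 and 4.70]{AB}. In the first case the copy is complemented, by Sobczyk's theorem \cite[Theorem 2.f.5]{LT}. In the second case $X$ contains a complemented copy of $\ell_1$, by a theorem of Bessaga and Pe{\l}czy\'nski \cite[Proposition 2.e.8]{LT}.
\end{proof}

\subsection{Quasi-reflexive spaces}

Theorem \ref{main} needs some assumption on the structure of $X$. We show this by extending Theorem \ref{cm}, which is the case $W=X$ of the next result. As in \cite{CM}, we first find periodic vectors in a dual space. The additional step is to bring them back into $X$.

\begin{theorem}\label{positive}
Let $X$ be a separable closed subspace of a dual Banach space $W$. Let $\widetilde T$ be a weak$^*$-continuous operator on $W$ that leaves $X$ invariant. Suppose that the periodic vectors of the operator induced on $W/X$ have a common period. If $T=\widetilde T|_X$ is $\APb$-hypercyclic, then it is chaotic.
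\end{theorem}

\begin{proof}
Let $q$ be the common period, and let $y\in X$ and $\eps>0$. By \eqref{ap} there are $k\ge1$ and vectors $y_m\in X$ with $\|T^{jk}y_m-y\|\le\eps$ for $0\le j\le m$. The averages $z_m=\frac1m\sum_{j<m}T^{jk}y_m$ satisfy
\[
\|z_m-y\|\le\eps,\qquad\|T^kz_m-z_m\|\le2\eps/m .
\]
A weak$^*$ cluster point $z\in W$ of $(z_m)$ therefore satisfies $\|z-y\|\le\eps$ and $\widetilde T^kz=z$. The class of $z$ in $W/X$ is periodic, so $z'=(\widetilde T^q-I)z$ belongs to $X$. This vector is periodic for $T$, and
\[
\|z'-(T^q-I)y\|\le\|\widetilde T^q-I\|\,\eps .
\]
Thus the closure of the periodic vectors contains the range of $T^q-I$. This range is dense: a functional that vanishes on it takes at most $q$ values along a dense orbit, and so it is zero.
\end{proof}

\begin{corollary}\label{quasi}
The family $\APb$ characterizes chaos on a separable Banach space $X$ in each of the following cases:
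\begin{enumerate}[label=\roman*)]
\item $X$ is quasi-reflexive, that is, $\dim X^{**}/X<\infty$;
\item every operator on $X$ is a weakly compact perturbation of a multiple of the identity.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $W=X^{**}$ and $\widetilde T=T^{**}$. In case i), the periodic vectors in $X^{**}/X$ form a finite-dimensional space, so they have a common period. In case ii), the induced operator is a multiple of the identity, and the same is true.
\end{proof}

\begin{remark}\label{examples}
Let $J$ be the quasi-reflexive space of James \cite{Ja}. Then $\APb$ characterizes chaos on $J$, while no family does on $\ell_2(J)$. Case ii) covers $\mathfrak X\oplus\ell_2$, where $\mathfrak X$ is the space of Argyros and Haydon \cite{AH}. Indeed, every operator on $\mathfrak X$ is a scalar plus a compact operator. Here $\mathfrak X^*\cong\ell_1$, so $\mathfrak X\oplus\ell_2$ is far from reflexive. The characterization is not vacuous on this space, since \eqref{T0} with $E=\ell_2$ and $H=\mathfrak X$ gives a chaotic operator on it.
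\end{remark}

\subsection{Fr\'echet spaces}

We now turn to Question \ref{q3}. Every operator on a reflexive Fr\'echet space is an adjoint, so one could expect Theorem \ref{cm} to hold on such spaces. In the presence of an unconditional basis, this happens only in the normable case.

\begin{theorem}\label{frechet}
Let $X$ be a complex Fr\'echet space with an unconditional basis. Then $\APb$ characterizes chaos on $X$ if and only if $X$ is isomorphic to a reflexive Banach space.
\end{theorem}

In particular, the characterization fails on $H(\mathbb C)$, on $H(\mathbb D)$ and on the space of rapidly decreasing sequences. We begin with $\omega$, where more can be said. Hypercyclic operators on $\omega$ that are not chaotic were announced by de la Rosa, Frerick, Grivaux and Peris in the preprint version of \cite{RFGP}.

\begin{proposition}\label{omega}
There is an operator on $\omega$ without nonzero periodic vectors that has dense small periodic sets and is $\F$-hypercyclic for every hypercyclicity set $\F$. No Furstenberg family characterizes chaos on $\omega$.
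\end{proposition}

\begin{proof}
Let $\mathcal R$ be the ring of rational functions in $t$ generated by $\K[t]$ and the functions $1/(t^N-1)$, $N\ge1$. Its dimension is countably infinite. Hence its algebraic dual, with the topology of pointwise convergence, is isomorphic to $\omega$. On this dual define $(Tx)(f)=x(tf)$. Since $t^N-1$ is invertible in $\mathcal R$, the equation $T^Nx=x$ forces $x=0$.

Let $(U_k)$ be a countable base of nonempty open sets, and choose $y_k\in U_k$. There is a finite-dimensional subspace $V_k\subset\mathcal R$ such that every functional agreeing with $y_k$ on $V_k$ lies in $U_k$. The degree of a nonzero rational function is the degree of its numerator minus that of its denominator. The nonzero elements of $V_k$ have their degrees in some interval $[-r_k,r_k]$. Put $N_k=2r_k+1$.

Let $\F$ be a hypercyclicity set, and take $A_k\in\F$ as in \eqref{sep}. The intervals $[n-r_k,n+r_k]$, for $k\ge1$ and $n\in A_k$, are pairwise disjoint. Comparing degrees, we see that the sum of the corresponding subspaces $t^nV_k$ is direct. So there is a functional $x$ with $x(t^nf)=y_k(f)$ for all $k$, $n\in A_k$ and $f\in V_k$. Then $A_k\subset N_T(x,U_k)$ for every $k$, and $T$ is $\F$-hypercyclic. For the same reason, the set
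\[
\{x:\ x(t^{jN_k}f)=y_k(f)\text{ for all }j\ge0,\ f\in V_k\}
\]
is nonempty. It is a closed $T^{N_k}$-invariant subset of $U_k$, so $T$ has dense small periodic sets.

Suppose that $\F$ characterizes chaos on $\omega$. The bilateral backward shift on $\K^\Z\cong\omega$ is chaotic, so it has an $\F$-hypercyclic vector $(x_n)_{n\in\Z}$. The sets
\[
\{n\ge0:\ |x_n-k|<\tfrac12,\ \ |x_{n+j}|<\tfrac12\text{ for }0<|j|\le k\},\qquad k\ge1,
\]
belong to $\F$ and show that $\F$ is a hypercyclicity set. Hence $T$ is $\F$-hypercyclic without being chaotic, a contradiction.
\end{proof}

For spaces with a continuous norm we use a diagonal operator plus a small backward shift. Operators of this form, and the formula for their eigenvectors, were used in \cite{RFGP} to produce chaotic operators. We will choose the diagonal so that the eigenvectors for roots of unity do not belong to the space, while enough of them remain under control in each single norm.

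\begin{proposition}\label{norm}
Let $X$ be an infinite-dimensional complex Fr\'echet space with a continuous norm and an unconditional basis. Then $X$ supports an $\APb$-hypercyclic operator. If $X$ is not normable, this operator can be chosen without nonzero periodic vectors.
\end{proposition}

We first set up the notation. Write $x=\sum_{n\ge1}x_ne_n$ for the expansion in the basis, and let $X_m$ be the span of $e_1,\dots,e_m$. If $p$ is a continuous seminorm, then so is $x\mapsto\sup_{|\theta_n|\le1}p(\sum\theta_nx_ne_n)$, by unconditionality and the Banach--Steinhaus theorem. So the topology is given by norms $\|\cdot\|_1\le\|\cdot\|_2\le\cdots$ that are \emph{solid}: they do not increase when the moduli of the coordinates decrease. We normalize $\|e_n\|_1=1$, so that $|x_n|\le\|x\|_1$. If $X$ is not normable, we pass to a subsequence of norms so that no two consecutive ones are equivalent. Put
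\[
w_n=\frac{2^{-n-1}}{\|e_n\|_n},\qquad Bx=\sum_nw_nx_{n+1}e_n,\qquad b_q=\sum_nw_n\|e_n\|_q<\infty .
\]
Then $\|Bx\|_q\le b_q\|x\|_1$ and $b_1\le1/2$.

A \emph{word} is a finite sequence $d=(d_1,\dots,d_m)$ in $\T$, and $|d|=m$ is its length. It defines the operator $T_d=\operatorname{diag}(d)+B$ on $X_m$. An infinite sequence $d\in\T^\N$ defines $T_d$ on $X$ in the same way. In both cases $\|T_dx\|_q\le(1+b_q)\|x\|_q$. The equation $T_dx=\lambda x$ forces
\begin{equation}\label{eigen}
x_n=x_1c_n(d,\lambda),\qquad\text{where}\quad c_n(d,\lambda)=\prod_{l<n}\frac{\lambda-d_l}{w_l}.
\end{equation}
If $\lambda$ is a letter of the word $d$, then $v_d(\lambda)=\sum_{n\le|d|}c_n(d,\lambda)e_n$ spans the corresponding eigenspace. This vector does not change when further letters are appended to $d$.

A \emph{marked word} is a word $d$ together with a set $\Lambda$ of roots of unity occurring in $d$, each carrying a mark $q(\lambda)\in\N$. A marked word $d'$ is an \emph{$\eps$-refinement} of $d$ if $|d'|\ge|d|$, every $\lambda\in\Lambda$ is marked in $d'$ with the same mark, and
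\[
|d'_n-d_n|<\eps\quad(n\le|d|),\qquad\|v_{d'}(\lambda)-v_d(\lambda)\|_{q(\lambda)}<\eps\quad(\lambda\in\Lambda).
\]
When refinements are composed, the errors add.

\begin{lemma}\label{tasks}
Let $d$ be a marked word and $\eps>0$. Each of the following tasks can be carried out by some $\eps$-refinement $d'$ of $d$.
\begin{enumerate}[label=(\alph*)]
\item Given $y$ of finite support and $q\in\N$: $y$ is a linear combination of vectors $v_{d'}(\lambda)$, where each $\lambda$ is marked with $q(\lambda)=q$.
\item Given nonempty open sets $U,V$: there are $k\ge1$ and $u\in U\cap X_{|d'|}$ with $T_{d'}^ku\in V$.
\item If $X$ is not normable, given a root of unity $\zeta$ and $R>0$: $\zeta$ is marked, and $\|v_{d'}(\zeta)\|_{q(\zeta)+1}>R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with a preparation. Given $m\ge|d|$, extend $d$ arbitrarily to length $m$, and then append each element of $\Lambda$ once, in any order we wish. Next move the first $m$ letters slightly, so that they become distinct roots of unity outside $\Lambda$. Every $\lambda\in\Lambda$ still occurs in the word, and $v(\lambda)$ depends continuously on the letters. So a small enough move gives an $\eps/2$-refinement in which all letters are distinct and the marked letters come last. We call this word $d$ again. The vectors $v_d(d_1),\dots,v_d(d_m)$ form a basis of $X_m$.

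(a) Prepare with $m$ so large that $y\in X_m$, and give $d_1,\dots,d_m$ the mark $q$.

(b) Prepare with $m$ so large that $X_m$ meets both $U$ and $V$, and append $d_1,\dots,d_m$ a second time to obtain $d'$. Each $\lambda\in\{d_1,\dots,d_m\}$ is a double eigenvalue of $T_{d'}$, and its eigenspace is spanned by $v=v_{d'}(\lambda)$. Hence $T_{d'}g=\lambda g+v$ for some $g$, and $T_{d'}^kg=\lambda^kg+k\lambda^{k-1}v$. For scalars $\alpha,\beta$, the vectors
\[
u_k=\alpha v+\frac{\beta-\alpha\lambda^k}{k\lambda^{k-1}}\,g
\]
satisfy $u_k\to\alpha v$ and $T_{d'}^ku_k\to\beta v$. Summing over $\lambda$, we get a sequence $u_k$ that tends to a point of $U$ while $T_{d'}^ku_k$ tends to a point of $V$.

(c) If $\zeta$ is not marked, append it and give it the mark $1$. Put $q=q(\zeta)$, and prepare so that $\zeta$ is the last letter. Let $m$ now denote the length of the prepared word. Its letters are distinct, so $c=c_m(d,\zeta)\ne0$.

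Let $\delta>0$. The norms $\|\cdot\|_q$ and $\|\cdot\|_{q+1}$ are solid and not equivalent, so they are not equivalent on the span of $\{e_n:n>m\}$ either. Hence there is a vector $x$ with nonnegative coordinates, supported in some interval $(m,L]$, such that
\[
x_L>0,\qquad\|x\|_q<\delta,\qquad\|x\|_{q+1}>R .
\]
Let $y=\sum_{k\ge0}B^kx$, which is a finite sum. Then $y_n=x_n+w_ny_{n+1}$. It follows that $y_n\ge x_n$, that $y_n>0$ for $n\le L$, and that $w_ny_{n+1}/y_n\in(0,1]$ for $n<L$. Moreover,
\[
\|y\|_q\le\|x\|_q+b_q\sum_{k\ge0}\|B^kx\|_1\le(1+2b_q)\delta .
\]
Keep $d'_n=d_n$ for $n<m$, and choose the remaining letters in $\T$ so that
\[
|\zeta-d'_m|=\frac{w_my_{m+1}}{|c|},\qquad|\zeta-d'_n|=\frac{w_ny_{n+1}}{y_n}\quad(m<n<L),\qquad d'_L=\zeta .
\]
The first distance is at most $(1+2b_q)\delta/|c|$, so this is possible when $\delta$ is small.

By \eqref{eigen}, the first $m$ coordinates of $v_{d'}(\zeta)$ are those of $v_d(\zeta)$, and its $n$th coordinate has modulus $y_n$ for $m<n\le L$. By solidity,
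\[
\|v_{d'}(\zeta)-v_d(\zeta)\|_q\le(1+2b_q)\delta,\qquad\|v_{d'}(\zeta)\|_{q+1}\ge\|x\|_{q+1}>R .
\]
The other marked letters occur before position $m$, so their eigenvectors are unchanged. For small $\delta$ we thus have an $\eps/2$-refinement of the prepared word.
\end{proof}

\begin{proof}[Proof of Proposition \ref{norm}]
Arrange the following tasks in one sequence:
\begin{itemize}
\item (a), for all $q$ and all finitely supported $y$ with coordinates in $\mathbb Q+i\mathbb Q$;
\item (b), for all $U,V$ in a countable base;
\item (c), for all roots of unity $\zeta$ and all $R\in\N$, if $X$ is not normable.
\end{itemize}
Start from any word $d^0$ with no marks, and from $\eps_0=1$. Let $d^s$ be an $\eps_{s-1}$-refinement of $d^{s-1}$ that carries out the $s$th task. Then choose $0<\eps_s\le\eps_{s-1}/2$ as follows.
\begin{itemize}
\item For a task (a), with $y=\sum_\lambda\alpha_\lambda v_{d^s}(\lambda)$, we require $2\eps_s\sum_\lambda|\alpha_\lambda|<1/q$.
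\item For a task (b), we require $T_d^ku\in V$ for all $d\in\T^\N$ whose first $|d^s|$ letters are within $2\eps_s$ of those of $d^s$.
\item For a task (c), we require $\|\sum_{n\le|d^s|}c_n(d,\zeta)e_n\|_{q(\zeta)+1}>R$ for the same sequences $d$.
\end{itemize}
The last two requirements can be met by continuity in finitely many letters.

Every later word is a $2\eps_s$-refinement of $d^s$, and the tasks (a) force $|d^s|\to\infty$. So the words converge letter by letter to some $d\in\T^\N$, and $|d_n-d^s_n|\le2\eps_s$ for $n\le|d^s|$. Let $T=T_d$. By the tasks (b) and Birkhoff's theorem, $T$ is hypercyclic.

To verify \eqref{ap}, let $U$ be a nonempty open set. Choose a task (a), say the $s$th, such that $U$ contains $\{x:\|x-y\|_q<2/q\}$. Let $k$ be a common order of the roots of unity $\lambda$ used in that task. For $t\ge s$ put $y^t=\sum_\lambda\alpha_\lambda v_{d^t}(\lambda)$. Then
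\[
\|y^t-y\|_q<1/q,\qquad T_{d^t}^ky^t=y^t .
\]
On $(X_{|d^t|},\|\cdot\|_q)$, the operators $T$ and $T_{d^t}$ have norm at most $1+b_q$, and their difference has norm at most $2\eps_t$. Therefore $\|T^{jk}y^t-y^t\|_q\to0$ as $t\to\infty$, for each fixed $j$. Given $m$, it follows that $y^t\in\bigcap_{j=0}^mT^{-jk}(U)$ for large $t$. So $T$ is $\APb$-hypercyclic.

Suppose that $X$ is not normable and that $T$ has a nonzero periodic vector. Then some root of unity $\zeta$ is an eigenvalue, and $\sum_nc_n(d,\zeta)e_n$ converges in $X$ by \eqref{eigen}. However, the mark $q(\zeta)$ never changes once it is assigned, so the tasks (c) make the partial sums of this series unbounded for $\|\cdot\|_{q(\zeta)+1}$. This is a contradiction.
\end{proof}

To combine the two cases we need one more observation.

\begin{lemma}\label{product}
A finite or countable product of $\APb$-hypercyclic operators is $\APb$-hypercyclic.
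\end{lemma}

\begin{proof}
A basic open set involves only finitely many factors, so it is enough to treat two operators $T_1$ and $T_2$. Condition \eqref{ap} passes to $T_1\times T_2$ by multiplying the two differences.

For transitivity, let $U_i,V_i$ be nonempty open sets in the $i$th space. Choose $n$ such that $U_1\cap T_1^{-n}(V_1)\ne\emptyset$, and let $k$ satisfy \eqref{ap} for this open set. Then $T_1^{n+jk}U_1$ meets $V_1$ for every $j\ge0$. By Ansari's theorem \cite{An}, $T_2^k$ is hypercyclic. So $T_2^{jk}U_2$ meets the nonempty open set $T_2^{-n}(V_2)$ for some $j$, and the time $n+jk$ works for both factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frechet}]
The normable case is Theorem \ref{main}. The case of a non-normable space with a continuous norm is Proposition \ref{norm}.

Assume that $X$ has no continuous norm. Let $p_1\le p_2\le\cdots$ be solid seminorms that define the topology. Let $Y_q$ be the closed span of those $e_n$ for which $q$ is the first index with $p_q(e_n)>0$. Then $p_q$ is a norm on $Y_q$, and it vanishes on $Y_l$ for $l>q$. Hence $X\cong\prod_qY_q$. Infinitely many factors are nonzero, since otherwise some $p_q$ would be a norm on $X$.

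Split off one basis vector from each infinite-dimensional factor, and gather these lines together with the finite-dimensional factors. This exhibits $X$ as the product of $\omega$ and of at most countably many infinite-dimensional spaces, each with a continuous norm and an unconditional basis. On $\omega$ take the operator of Proposition \ref{omega}, which is hypercyclic with dense small periodic sets, and hence $\APb$-hypercyclic. On the other factors take the operators of Proposition \ref{norm}. The product is $\APb$-hypercyclic by Lemma \ref{product}. It is not chaotic, because all its periodic vectors have zero component in $\omega$.
\end{proof}

\section{Final comments and questions}\label{final}

Two problems are not settled by these results. First, on non-normable spaces other than $\omega$ we have excluded only the family $\APb$.

\begin{question}
Is there a non-normable complex Fr\'echet space with an unconditional basis on which some Furstenberg family characterizes chaos? What happens on $H(\mathbb C)$?
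\end{question}

Second, we do not have a description of all the Banach spaces on which $\APb$ characterizes chaos. By Remark \ref{examples}, neither reflexivity nor quasi-reflexivity is the answer. Even without such a description, one may ask whether $\APb$ is always the right family to try.

\begin{question}
Suppose that some Furstenberg family characterizes chaos on a separable Banach space that supports a chaotic operator. Does $\APb$ characterize chaos on that space?
\end{question}

The table summarizes the situation. Its columns record whether chaos is equivalent to $\F$-hypercyclicity for some $\F$, to $\APb$-hypercyclicity, and to hypercyclicity with dense small periodic sets (DSPS).

\begin{center}
\begin{tabular}{l|ccc}
Space & some $\F$ & $\APb$ & DSPS\\ \hline
reflexive Banach space \cite{CM} & yes & yes & yes\\
quasi-reflexive Banach space & yes & yes & yes\\
non-reflexive Banach lattice & no & no & no\\
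$\ell_p(Z)$ or $c_0(Z)$, $Z$ non-reflexive & no & no & no\\
$\omega$ & no & no & no\\
other non-normable complex Fr\'echet space & & & \\
\quad with an unconditional basis & ? & no & ?
\end{tabular}
\end{center}

\end{document}
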